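\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\NullL}{\operatorname{Null}\cL}
\newcommand{\del}{\partial}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\dv}{\,\mathrm{d}v}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{An elementary proof of well-posedness and recovery for linear half-space kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Lu and Sun proved that a class of linear half-space kinetic equations is well-posed for general incoming data and any bulk velocity, and that the solution can be recovered from finitely many solutions of a damped equation. We give a short proof of this theorem. The damped equation is solved by a contraction. One energy identity, for a finite-dimensional projection of the solution, removes the damping. A three-term identity shows that the recovery matrix is positive definite, which gives existence and uniqueness together. No inf-sup condition or eigenvalue count is needed, and the damping may have any positive strength. Error bounds for the associated Galerkin method are also derived.
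\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the stationary kinetic equation
\begin{equation}\label{eq:intro}
\begin{aligned}
(v_1+u)\del_x f+\cL f&=0, && x>0,\ v\in\VV\subseteq\R^d,\\
f|_{x=0}&=\phi, && v_1+u>0 .
\end{aligned}
\end{equation}
Here $u\in\R$ is fixed, $f$ takes values in $\R^m$, and $\cL$ is a nonnegative collision operator with a finite-dimensional null space. The equation describes a kinetic boundary layer. Its end-state at $x=\infty$ belongs to $\NullL$ and supplies boundary data for the fluid equations outside the layer.

For the linearized Boltzmann operator, Coron, Golse and Sulem \cite{CGS88} identified the admissible end-states and proved well-posedness by energy methods. Golse and Martel \cite{GM99} treated the problem through a Wiener--Hopf index formula. For abstract operators there is an older theory based on spectral decompositions and half-range completeness \cite{Bea79,GMZ84,GMP87}. Ukai, Yang and Yu \cite{UYY03} proposed adding a damping term and removing it afterwards. This idea was extended to the degenerate values of $u$ by Golse \cite{Gol08}, and to an abstract setting by Bernhoff \cite{Ber22}.

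The theorem we reprove is due to Li, Lu and Sun \cite[Propositions 3.3 and 3.4]{LLS17}; see \cite{LLS15} for reflecting boundaries. It asserts that \eqref{eq:intro} has exactly one solution with an admissible end-state. It also expresses this solution through damped solutions and the inverse of a small matrix $C$. In their proof the damped equation is solved by an even-odd inf-sup argument in the manner of \cite{ES12}. The removal of the damping, which is the longest step, rests on the inertia and the negative eigenspace of a block matrix, with separate cases for degenerate and nondegenerate $u$. The invertibility of $C$ is then deduced from an independent uniqueness proof.

We keep the damped operator and the matrix $C$, since they are part of the statement, and replace all three arguments. The main tool is the flux form $[f,g]=\int(v_1+u)f\cdot g\dv$. First, the damped equation is solved by the Banach fixed point theorem. Second, we project a damped solution onto the span $Z$ of the damped modes, orthogonally for the flux form. The energy identity makes the boundary flux of this projection positive unless the projection vanishes, while the recovery conditions make the flux nonpositive. This removes the damping in a few lines, for all $u$ at once. Third, the quadratic form of $C$ is a sum of three nonnegative fluxes. Since every step is an equivalence, uniqueness requires no further proof.

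Several ingredients are borrowed. The fixed point argument is the classical source iteration of transport theory; see for instance \cite{ES13}. The space $Z$ is the zero root space of $(v_1+u)^{-1}\cL$, and splitting it off by means of the flux form is a standard device of the abstract theory \cite{GMZ84,GMP87}. A positivity argument for a boundary matrix is used for finite moment systems in \cite{LY22}. Our contribution is the use of these ideas in Lemmas~\ref{lem:remove} and~\ref{lem:C}, and the short proof that results. No result from the works above is assumed.

Section~\ref{sec:setting} sets out the assumptions, the damped operator and the function spaces. Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:galerkin}, which is not needed for that theorem, treats the Galerkin approximation.

\section{Linear Operator and Basic Setting}\label{sec:setting}

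We write $T$ for multiplication by $v_1+u$, which is nonzero almost everywhere. All functions are $\R^m$-valued, and $c$ denotes constants that do not depend on $\phi$. Fix $0\le\omega_0\le1$ and put
\[
a(v)=(1+|v|)^{\omega_0},\qquad V=L^2(a\dv),\qquad V'=L^2(a^{-1}\dv),\qquad \ip fg=\int_\VV f\cdot g\dv .
\]
The flux form and the incoming and outgoing norms are
\[
[f,g]=\ip{Tf}{g},\qquad \|f\|_\pm^2=\int_{\pm T>0}|T|\,|f|^2\dv ,
\]
so that $[f,f]=\|f\|_+^2-\|f\|_-^2$. For a subspace $F$, the notation $[f,F]=0$ means that $[f,Y]=0$ for all $Y\in F$.

\subsection{Linear collision operator}
Let $\cP$ be the orthogonal projection of $L^2(\mathrm dv)$ onto $\NullL$, and let $\cP^\perp=I-\cP$. Following \cite{LLS17}, we assume:
\begin{enumerate}
\item[(A1)] $\cL$ is self-adjoint and nonnegative on $L^2(\mathrm dv)$, with domain $\mathcal D(\cL)=\{f: af\in L^2(\mathrm dv)\}$.
\item[(A2)] $\cL$ extends to a bounded operator from $V$ to $V'$.
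\item[(A3)] $\NullL$ has finite dimension.
\item[(A4)] There is $\sigma_0>0$ such that $\ip{\cL f}{f}\ge\sigma_0\|\cP^\perp f\|_V^2$ for all $f\in V$.
\end{enumerate}
By density $\cL$ is symmetric on $V$. By (A1) and (A4) it has an inverse $\cL^{-1}$ on $(\NullL)^\perp$.

Split $\NullL=H^+\oplus H^-\oplus H^0$ according to the sign of the eigenvalues of the symmetric map $X\mapsto\cP(TX)$. The three summands are mutually orthogonal for the flux form, which is positive definite on $H^+$, negative definite on $H^-$ and zero on $H^0$. In particular $TH^0\subseteq(\NullL)^\perp$. Define
\[
E=H^+\oplus H^0,\qquad Z=\NullL+\cL^{-1}TH^0\subseteq\mathcal D(\cL).
\]
As in \cite{LLS17}, it is understood that $T\NullL\subseteq L^2(\mathrm dv)$ and $TZ\subseteq V'$. These inclusions are what make the spaces above well defined and the damped operator below bounded. They are automatic when $|T|\le ca$, which covers hard spheres and neutron transport. For the BGK operator they hold because $Z$ consists of polynomials times a Gaussian.

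\begin{lem}\label{lem:Z}
Let $z\in Z$.

\noindent\textup{(a)} If $[z,E]=0$, then $z\in H^-\oplus H^0$, and so $[z,z]\le0$.

\noindent\textup{(b)} If $[z,Z]=0$, then $z=0$.
\end{lem}

\begin{proof}
If $0\ne X_0\in H^0$, then $Y=\cL^{-1}TX_0$ is a nonzero element of $(\NullL)^\perp$. Hence
\begin{equation}\label{eq:pair}
[\cL^{-1}TX_0,X_0]=\ip{Y}{\cL Y}>0 .
\end{equation}
(a) Write $z=X+\cL^{-1}TX_0$ with $X\in\NullL$ and $X_0\in H^0$. Since $[z,X_0]=0=[X,X_0]$, \eqref{eq:pair} gives $X_0=0$. Then $[z,H^+]=0$ shows that $z$ has no component in $H^+$.

\noindent(b) By (a) and $[z,H^-]=0$ we have $z\in H^0$. Then $[\cL^{-1}Tz,z]=0$, and \eqref{eq:pair} gives $z=0$.
\end{proof}

\subsection{Damped linear operator}
Let $\alpha>0$, let $Y_1,\dots,Y_r$ span $Z$, and define
\[
\cL_df=\cL f+\alpha\sum_{j=1}^r[Y_j,f]\,TY_j .
\]
The operator of \cite{LLS17} is obtained by taking for the $Y_j$ the eigenfunctions $X_{+,i},X_{-,i},X_{0,k}$ and the functions $\cL^{-1}TX_{0,k}$. The operator $\cL_d:V\to V'$ is bounded and symmetric. Since $\cL Z=TH^0$, it satisfies
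\begin{equation}\label{eq:inv}
\cL_dZ\subseteq TZ .
\end{equation}

\begin{lem}\label{lem:coercive}
For every $\alpha>0$ there is $\sigma>0$ such that $\ip{\cL_df}{f}\ge\sigma\|f\|_V^2$ for all $f\in V$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Z}(b), $X\mapsto\sum_j|[Y_j,X]|$ is a norm on the finite-dimensional space $\NullL$. Therefore
\[
\|f\|_V\le\|\cP^\perp f\|_V+c\sum_j|[Y_j,\cP f]|\le c\,\|\cP^\perp f\|_V+c\sum_j|[Y_j,f]| .
\]
By (A4), the square of the right side is at most $c\ip{\cL_df}{f}$.
\end{proof}

\subsection{Formulation of the problem}
Let $\cV=L^2(\R_+;V)$ and $\cV'=L^2(\R_+;V')$, with the pairing $(f,g)=\int_0^\infty\ip fg\dx$. Set
\[
\cW=\{f\in\cV: T\del_xf\in\cV'\},\qquad \|f\|_\cW^2=\|f\|_\cV^2+\|T\del_xf\|_{\cV'}^2 .
\]
If $f,g\in\cW$, then for almost every $v$ the functions $f(\cdot,v)$ and $g(\cdot,v)$ lie in $H^1(\R_+)$, so
\[
Tf(0,v)\cdot g(0,v)=-\int_0^\infty(T\del_xf\cdot g+f\cdot T\del_xg)\dx .
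\]
The right side is integrable in $v$. Thus
\begin{equation}\label{eq:green}
\|f(0)\|_+^2+\|f(0)\|_-^2\le\|f\|_\cW^2,\qquad [f(0),g(0)]=-(T\del_xf,g)-(f,T\del_xg).
\end{equation}
Likewise, for $Y\in Z$ the function $x\mapsto[f(x),Y]$ lies in $H^1(\R_+)$ and has derivative $\ip{T\del_xf}{Y}$.

Given $\phi$ with $\|\phi\|_+<\infty$, the full problem is to find $f_\phi$ and an end-state $f_\infty$ such that
\begin{equation}\label{eq:full}
T\del_xf_\phi+\cL f_\phi=0,\qquad f_\phi(0)=\phi\ \text{ on }\{T>0\},\qquad f_\infty\in E,\qquad f_\phi-f_\infty\in\cW .
\end{equation}

\begin{rmk}
This is the class of solutions used in the existence and uniqueness proofs of \cite{LLS17}. The data are taken there in $L^2(a\mathbf 1_{T>0}\dv)$, which implies $\|\phi\|_+<\infty$ when $|T|\le ca$. In the other cases $\|\phi\|_+<\infty$ must be read as part of the hypothesis: by \eqref{eq:green}, without it neither \eqref{eq:full} nor the damped equation has a solution in this class. So we treat all data for which a solution can exist.
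\end{rmk}

\section{Well-posedness}\label{sec:main}

We first solve the damped equation. We then determine which damped solutions solve the original equation, and use this to reduce \eqref{eq:full} to a finite linear system.

\subsection{Solution of the damped equation}

\begin{prop}[Damped equation]\label{prop:damped}
Let $\|\phi\|_+<\infty$.

\noindent\textup{(a)} There is exactly one $f\in\cW$ such that
\begin{equation}\label{eq:damped}
T\del_xf+\cL_df=0,\qquad f(0)=\phi\ \text{ on }\{T>0\}.
\end{equation}
We denote it by $G\phi$. It satisfies $\|G\phi\|_\cW\le c\|\phi\|_+$.

\noindent\textup{(b)} If $|T|\le ca$, then $e^{\beta x}G\phi\in\cW$ for some $\beta>0$ that does not depend on $\phi$.
\end{prop}

\begin{proof}
(a) Choose $\lambda>\sigma$ with $\ip{\cL_df}{f}\le\lambda\|f\|_V^2$. Given $S\in\cV'$, consider
\[
T\del_xf+\lambda af=S,\qquad f(0)=\phi\ \text{ on }\{T>0\}.
\]
For almost every $v$ this is an ordinary differential equation with exactly one solution in $H^1(\R_+)$. It is found by integrating from $x=0$ when $T>0$, and from $x=\infty$ when $T<0$. Multiplying by $f$ and integrating in $x$ gives $\lambda a\int|f|^2\dx=\int S\cdot f\dx+\frac12T|f(0)|^2$. Young's inequality and integration in $v$ then yield
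\begin{equation}\label{eq:free}
\lambda^2\|f\|_\cV^2\le\|S\|_{\cV'}^2+\lambda\|\phi\|_+^2 .
\end{equation}
In particular $f\in\cW$. Write $f=R(S)$.

The operator $K=\lambda a-\cL_d$ is symmetric, and $0\le\ip{Kf}{f}\le(\lambda-\sigma)\|f\|_V^2$. Hence $\|K\|_{V\to V'}\le\lambda-\sigma$. Applying \eqref{eq:free} to differences, we see that $f\mapsto R(Kf)$ is a contraction of $\cV$ with ratio $1-\sigma/\lambda$. Its fixed points are exactly the solutions of \eqref{eq:damped} in $\cW$. By \eqref{eq:green} the solution satisfies
\begin{equation}\label{eq:energy}
[f(0),f(0)]=2(\cL_df,f)\ge2\sigma\|f\|_\cV^2 .
\end{equation}
The left side is at most $\|\phi\|_+^2$, and $T\del_xf=-\cL_df$. This gives the bound.

\noindent(b) For small $\beta>0$ the operator $\cL_d-\beta T$ is bounded, symmetric and coercive, which is all that (a) used. Let $k\in\cW$ solve \eqref{eq:damped} with this operator in place of $\cL_d$. Then $e^{-\beta x}k\in\cW$ solves \eqref{eq:damped}, so it equals $G\phi$.
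\end{proof}

\subsection{Recovery of the undamped solution}
The next lemma is the central step.

\begin{lem}\label{lem:remove}
For $h\in\cW$ the following are equivalent:

\noindent\textup{(i)} $T\del_xh+\cL h=0$;

\noindent\textup{(ii)} $T\del_xh+\cL_dh=0$ and $[h(0),E]=0$.
\end{lem}

\begin{proof}
It suffices to show that either condition implies $[h(x),Z]=0$ for all $x\ge0$, because then $\cL_dh=\cL h$ and $[h(0),E]=0$.

Assume (i). For $Y\in Z$ we have $\del_x[h,Y]=-\ip{h}{\cL Y}$. If $Y\in\NullL$, then $[h,Y]$ is constant and square integrable, hence zero. If $Y=\cL^{-1}TX_0$ with $X_0\in H^0$, then $\del_x[h,Y]=-[h,X_0]=0$, so again $[h,Y]=0$.

Assume (ii). By Lemma~\ref{lem:Z}(b) there is a unique $z(x)\in Z$ with
\[
[z(x),Y]=[h(x),Y]\qquad\text{for all }Y\in Z,
\]
and $z\in H^1(\R_+;Z)$. For $Y\in Z$, \eqref{eq:inv} gives $\ip{h}{\cL_dY}=\ip{z}{\cL_dY}$. Testing the equation with $Y$ therefore gives
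\[
[\del_xz,Y]+\ip{\cL_dz}{Y}=0\qquad\text{for all }Y\in Z .
\]
Take $Y=z(x)$ and integrate in $x$:
\[
[z(0),z(0)]=2(\cL_dz,z)\ge2\sigma\|z\|_\cV^2 .
\]
But $[z(0),E]=[h(0),E]=0$, so the left side is nonpositive by Lemma~\ref{lem:Z}(a). Hence $z=0$.
\end{proof}

Let $X_1,\dots,X_n$ be a basis of $E$, for instance the eigenfunctions $X_{+,i},X_{0,k}$. Define the auxiliary solutions and the recovery matrix by
\[
g_j=GX_j,\qquad C_{ij}=[X_i,g_j(0)],\qquad 1\le i,j\le n .
\]

\begin{lem}\label{lem:C}
We have $\eta^{\mathrm T}C\eta>0$ for every nonzero $\eta\in\R^n$. In particular, $C$ is invertible.
\end{lem}

\begin{proof}
Let $\Phi=\sum_j\eta_jX_j$ and $g=G\Phi$. The function $g(0)-\Phi$ vanishes on $\{T>0\}$. Expanding its flux gives
\[
2\eta^{\mathrm T}C\eta=2[\Phi,g(0)]=[\Phi,\Phi]+[g(0),g(0)]+\|g(0)-\Phi\|_-^2 .
\]
The first term on the right is nonnegative because $\Phi\in E$, and the second is at least $2\sigma\|g\|_\cV^2$ by \eqref{eq:energy}. So the sum is nonnegative. If it is zero, then $g=0$ and $\Phi=g(0)=0$.
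\end{proof}

We can now prove the theorem of Li, Lu and Sun.

\begin{thm}[Well-posedness and recovery]\label{thm:main}
Let $\cL$ be as in Section~\ref{sec:setting}, and let $u\in\R$ and $\alpha>0$ be arbitrary. For every $\phi$ with $\|\phi\|_+<\infty$, problem \eqref{eq:full} has exactly one solution $(f_\phi,f_\infty)$. In terms of the damped solution $f=G\phi$, it is given by
\begin{equation}\label{eq:recover}
f_\phi=f-\sum_{j=1}^n\eta_j(g_j-X_j),\qquad f_\infty=\sum_{j=1}^n\eta_jX_j,\qquad \eta=C^{-1}\big([X_i,f(0)]\big)_{i=1}^n .
\end{equation}
Moreover $|\eta|+\|f_\phi-f_\infty\|_\cW\le c\|\phi\|_+$. If $|T|\le ca$, and in particular if $a=1+|v|$, then $e^{\beta x}(f_\phi-f_\infty)\in\cW$ for some $\beta>0$.
\end{thm}

\begin{proof}
Let $\Phi=\sum_j\eta_jX_j\in E$ and $h\in\cW$ be arbitrary. Since $\cL\Phi=0$, the pair $(\Phi+h,\Phi)$ solves \eqref{eq:full} if and only if $h$ solves the undamped equation with incoming data $\phi-\Phi$. By Lemma~\ref{lem:remove} and Proposition~\ref{prop:damped}, this holds if and only if
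\[
h=G(\phi-\Phi)=f-\sum_j\eta_jg_j\qquad\text{and}\qquad[X_i,h(0)]=0\quad(1\le i\le n).
\]
The last condition reads $C\eta=([X_i,f(0)])_{i=1}^n$, and by Lemma~\ref{lem:C} it has exactly one solution. This proves existence, uniqueness and \eqref{eq:recover}. The bound and the decay follow from Proposition~\ref{prop:damped} and \eqref{eq:green}.
\end{proof}

\begin{rmk}
In the usual models $\cL=\nu(v)-K_0$, where $\nu$ is comparable to $a$ and $K_0$ is bounded on $L^2(\mathrm dv)$. Uniqueness then holds already among solutions with $h=f_\phi-f_\infty\in L^2(\mathrm dx\dv)$. Indeed, the proof of \eqref{eq:free}, with $\nu$ in place of $\lambda a$ and $S=K_0h$, shows that $h\in\cW$.
\end{rmk}

\section{Galerkin Approximation}\label{sec:galerkin}

We now connect Theorem~\ref{thm:main} with the numerical method of \cite{LLS17}. The variational form and the two test functions used in the error estimate come from \cite{ES12,LLS17}.

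\subsection{Approximation of the damped equation}
Assume that $\VV$ is invariant under the reflection $v_1\mapsto-2u-v_1$. This reflection changes the sign of $T$ and replaces $a$ by an equivalent weight. Let $f^+$ and $f^-$ be the corresponding even and odd parts of $f$. On the space $\Gamma=\{f\in\cV:T\del_xf^+\in\cV'\}$, with norm $\|f\|_\Gamma=\|f\|_\cV+\|T\del_xf^+\|_{\cV'}$, define
\begin{align*}
\cB(f,\psi)&=(T\del_xf^+,\psi^-)-(f^-,T\del_x\psi^+)+(\cL_df,\psi)+\ip{|T|f^+(0)}{\psi^+(0)},\\
l(\psi)&=2\int_{T>0}T\phi\cdot\psi^+(0)\dv .
\end{align*}
Both are bounded by \eqref{eq:green}, and $\cB(f,f)\ge\sigma\|f\|_\cV^2$. For $f\in\cW$ and $\psi\in\Gamma$, applying \eqref{eq:green} to $f^-$ and $\psi^+$ gives
\begin{equation}\label{eq:parts}
\cB(f,\psi)=(T\del_xf+\cL_df,\psi)+2\int_{T>0}Tf(0)\cdot\psi^+(0)\dv .
\end{equation}
So $G\phi$ solves $\cB(f,\cdot)=l$ on $\Gamma$, and it is the only solution because $\cB(f,f)=0$ forces $f=0$. It is therefore the variational solution of \cite{LLS17}.

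Let $V_N=V_N^+\oplus V_N^-$ be a nonzero finite-dimensional subspace of $V$, with $V_N^+$ even and $V_N^-$ odd, such that
\[
TV_N\subseteq V',\qquad TV_N^+\subseteq V_N^- .
\]
The half-range Hermite and Legendre spaces of \cite{LLS17} are examples. Let $\cP_N$ be the $L^2(\mathrm dv)$-orthogonal projection onto $V_N$, and put
\[
\Gamma_N=H^1(\R_+;V_N),\qquad d_N(f)=\inf_{w\in\Gamma_N}\|f-w\|_\Gamma,\qquad \kappa_N=\|\cP_N\|_{V\to V}\ge1 .
\]
Below, the constants $c$ do not depend on $V_N$.

\begin{prop}\label{prop:galerkin}
There is exactly one $f_N\in\Gamma_N$ with $\cB(f_N,\psi)=l(\psi)$ for all $\psi\in\Gamma_N$. It is smooth in $x$, and with $f=G\phi$ it satisfies
\[
\|f-f_N\|_\Gamma\le c\,\kappa_N^2\,d_N(f).
\]
\end{prop}

\begin{proof}
Uniqueness follows from $\cB(e,e)\ge\sigma\|e\|_\cV^2$. Let $s=\dim V_N^+$. The flux form is positive definite on the $s$-dimensional space $\{p+Tp:p\in V_N^+\}$, where it equals $2\ip{Tp}{Tp}$. Diagonalizing it on $V_N$ with respect to $\ip{\cL_d\,\cdot}{\cdot}$, we find independent $p_1,\dots,p_s\in V_N$ and $\mu_k>0$ such that $[p_k,q]=\mu_k\ip{\cL_dp_k}{q}$ for all $q\in V_N$. For $f_N=\sum_kb_ke^{-x/\mu_k}p_k$ and $\psi\in\Gamma_N$, the first term in \eqref{eq:parts} vanishes. What remains is the system
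\[
\int_{T>0}T(f_N(0)-\phi)\cdot q\dv=0\qquad\text{for all }q\in V_N^+ ,
\]
of $s$ linear equations for $b_1,\dots,b_s$. By uniqueness it is nonsingular, so $f_N$ exists.

Let $w\in\Gamma_N$, $e=f_N-w$ and $\rho=f-w$. Then $\cB(e,\cdot)=\cB(\rho,\cdot)$ on $\Gamma_N$. For $\psi\in H^1(\R_+;V)$ put $\tilde\psi=\cP_N\psi^-$. This is an odd element of $\Gamma_N$ with $\|\tilde\psi\|_\Gamma\le c\kappa_N\|\psi\|_\cV$. Since $T\del_xe^+$ takes values in $V_N^-$,
\[
(T\del_xe^+,\psi)=(T\del_xe^+,\tilde\psi)=\cB(\rho,\tilde\psi)-(\cL_de,\tilde\psi).
\]
By duality, $\|e\|_\Gamma\le c\kappa_N(\|\rho\|_\Gamma+\|e\|_\cV)$. Inserting this in $\sigma\|e\|_\cV^2\le\cB(e,e)=\cB(\rho,e)\le c\|\rho\|_\Gamma\|e\|_\Gamma$ gives $\|e\|_\cV\le c\kappa_N\|\rho\|_\Gamma$. Hence $\|e\|_\Gamma\le c\kappa_N^2\|\rho\|_\Gamma$, and the estimate follows from $f-f_N=\rho-e$.
\end{proof}

\subsection{Approximation of the undamped solution}
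For a damped solution $f$, integrating $\del_x(e^{-x}[X_i,f])$ over $\R_+$ shows that $[X_i,f(0)]$ equals
\[
U_i(f):=\int_0^\infty e^{-x}\ip{TX_i+\cL_dX_i}{f}\dx ,
\]
and $U=(U_i)_{i=1}^n$ is bounded on $\cV$. When $E\subseteq V_N$, as assumed in \cite{LLS17}, the same computation gives $U_i(f_N)=[X_i,f_N(0)]$. Let $g_{j,N}$ be the Galerkin approximation of $g_j$. In analogy with \eqref{eq:recover}, set
\[
\eta_N=C^{-1}U(f_N),\qquad h_N=f_N-\sum_j\eta_{N,j}\,g_{j,N}.
\]
The approximation of $f_\phi$ is $h_N+\sum_j\eta_{N,j}X_j$. We measure its two parts separately, since a nonzero end-state does not belong to $\Gamma$.

\begin{prop}
Let $f=G\phi$ and $h=f_\phi-f_\infty$. Then
\[
|\eta-\eta_N|+\|h-h_N\|_\Gamma\le c\,\kappa_N^4\Big(d_N(f)+\|f\|_\cV\sum_{j=1}^nd_N(g_j)\Big).
\]
\end{prop}

\begin{proof}
Since $U$ is bounded, $|\eta|\le c\|f\|_\cV$ and $|\eta-\eta_N|\le c\|f-f_N\|_\cV$. Now apply Proposition~\ref{prop:galerkin}, which also gives $\|g_{j,N}\|_\Gamma\le c\kappa_N^2$, to the identity
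\[
h-h_N=(f-f_N)-\sum_j\eta_j(g_j-g_{j,N})-\sum_j(\eta_j-\eta_{N,j})\,g_{j,N}.\qedhere
\]
\end{proof}

\begin{rmk}
If $a$ is bounded, then $\kappa_N\le\sup a^{1/2}$ and both estimates are uniform in $N$. This includes the BGK and neutron transport equations computed in \cite{LLS17}. For unbounded $a$ the size of $\kappa_N$ depends on the basis, and we do not claim that it stays bounded. The discrete inf-sup argument sketched in \cite[Proposition 4.1]{LLS17} uses the same projection.
\end{rmk}

\end{document}
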